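\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{L\'evy bandits and H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cohen and Solan on two-armed L\'evy bandits: if jumps are never bad news, then the unique optimal strategy is a cut-off strategy, and both the cut-off and the optimal payoff have closed forms.

A strategy affects the expected payoff only through two numbers, $W_1$ and $W_2$, the expected discounted time it spends on the safe arm when the risky arm is High and when it is Low. One martingale and H\"older's inequality give $W_2^{\alpha+1}\le W_1^{\alpha}$, with equality exactly for cut-off strategies. It then remains to maximize a function of one variable. The payoff of a decision maker who holds an incorrect prior is obtained along the way.
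\end{abstract}

\maketitle

\section{Introduction}

Suppose that a grower divides her land between a familiar crop and a new variety, which may be better or worse. She learns about the new variety only by planting it. Abandoning it early protects her if it is bad, and is costly if it is good. Her problem is to balance these two effects.

The standard model of this situation is a two-armed bandit, in which a decision maker (DM) divides time between a safe arm and a risky arm whose type, High or Low, is unknown. In continuous time the problem was solved by Bolton and Harris (1999) for Brownian payoffs, and by Keller, Rady and Cripps (2005) and Keller and Rady (2010) for Poisson payoffs. Cohen and Solan (2009) unified these solutions. They showed that for L\'evy payoffs whose jumps are never bad news the unique optimal strategy is a cut-off strategy, and they expressed the cut-off and the optimal payoff through a single exponent $\alpha$.

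Their proof derives a functional differential equation for the value, and then establishes regularity, uniqueness of the solution, and smooth pasting. The published version, Cohen and Solan (2013), computes the stochastic differential equation and the generator of the posterior belief, passes to a combined stopping and control problem, and solves its Hamilton--Jacobi--Bellman equation. One could also reduce the problem to optimal stopping by the continuous-time index theory of El Karoui and Karatzas (1994), and then apply results on L\'evy processes such as those of Kaspi and Mandelbaum (1995) or Mordecki (2002).

The proof given here needs none of these tools. Let $W_1$ and $W_2$ be the expected discounted time spent on the safe arm under High and under Low. The expected payoff is an affine function of $(W_1,W_2)$. With respect to a suitable measure, the likelihood ratio of Low to High has zeroth moment $W_1$, first moment $W_2$, and $(\alpha+1)$-th moment at most $1$. H\"older's inequality therefore gives
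\[
W_2^{\alpha+1}\le W_1^{\alpha}
\]
for every strategy, and its equality case singles out the cut-off strategies. Optimality, uniqueness and the explicit formulas all follow. So does the payoff under an incorrect prior, for which Cohen and Solan (2009) solve a separate integral equation.

Several of the ingredients are borrowed. The likelihood ratio and the formal definition of a strategy are those of Cohen and Solan (2013). The closest method is that of Beibel and Lerche (1997), who solve stopping problems by comparing the reward with a positive martingale; Baurdoux (2007) extended it to processes with one-sided jumps. Convexity arguments for a stopped likelihood ratio are classical in sequential analysis (see Irle (1984)). Writing the discount factor as a product with one factor per arm is familiar from proofs of the index theorem. Optimizing over attainable performance vectors is the achievable region method (see Bertsimas and Ni\~no-Mora (1996)). What we add is the displayed inequality for arbitrary allocations of time, with its equality case, which we have not found in the literature.

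Section 2 sets up the model and states the results, Section 3 mentions two further questions, and Section 4 contains the proofs.

\section{The model and the main results}

\subsection{Background on L\'evy Processes}
A L\'evy process with a finite L\'evy measure $\nu$ has the form
\[
X(u)=\mu u+\sigma Z(u)+J(u),
\]
where $Z$ is a standard Brownian motion and $J$ is an independent compound Poisson process, whose jumps of size in $dh$ arrive at rate $\nu(dh)$ (see Applebaum (2004)). Conditioning on the number of jumps shows that for every bounded measurable complex function $\psi$,
\begin{equation}\label{poisson}
E\Big[\prod_{v\le u}\psi(\Delta X(v))\Big]=\exp\Big(u\int(\psi-1)\,d\nu\Big).
\end{equation}
Here and below such products run over the jump times. If $\int|h|\,\nu(dh)<\infty$ and $g:=\mu+\int h\,\nu(dh)$, then $X(u)-gu$ is a martingale and $X(u)/u\to g$ a.s.

We also use the optional sampling theorem: if $M$ is a right-continuous martingale and $T\le T'$ are bounded stopping times, then $E[M(T')\mid\F_T]=M(T)$.

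\subsection{L\'evy Bandits}
The safe arm pays at the constant rate $s$. The risky arm is High (type $1$) with probability $p\in[0,1]$, and Low (type $2$) otherwise. Its total payoff after $u$ units of use is $X(u)$. Given type $i$, the process $X$ is a L\'evy process with parameters $(\mu_i,\sigma_i,\nu_i)$ and finite mean $g_i=\mu_i+\int h\,\nu_i(dh)$. We denote its law by $P_i$, and write $\bar\nu_i:=\nu_i(\mathbb{R}\setminus\{0\})$. The hypotheses are those of Cohen and Solan (2009).

\begin{assumption}\label{ass}\mbox{}\\
A1. $g_2<s<g_1$.\\
A2. $\sigma_1=\sigma_2=:\sigma$.\\
A3. $\nu_2(B)\le\nu_1(B)<\infty$ for all Borel sets $B\subseteq\mathbb{R}\setminus\{0\}$.
\end{assumption}

Set\footnote{For $\sigma=0$, Eq.~\eqref{f}, and hence the theorem, has a meaning only if $\mu_1=\mu_2$. We assume this when $\sigma=0$, and read $\delta$ and $\delta Z$ as $0$. In either case $\mu_1-\delta\sigma=\mu_2$.}
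\[
\rho:=\frac{d\nu_2}{d\nu_1}\in[0,1],\qquad \lambda:=\bar\nu_1-\bar\nu_2,\qquad \delta:=\frac{\mu_1-\mu_2}{\sigma}.
\]

Let $(\F_u)$ be the right-continuous filtration generated by $X$, augmented by the sets that are null under both $P_1$ and $P_2$. A \emph{strategy} is a measurable process $\kappa=(k_t)_{t\ge0}$ with values in $[0,1]$ such that, for each $t$,
\[
T(t):=\int_0^t k_v\,dv
\]
is a stopping time of $(\F_u)$. Thus $k_t$ is the share given to the risky arm at time $t$, $T(t)$ is the total time given to it so far, and $S(t):=t-T(t)$ is the total time given to the safe arm. The DM's information at time $t$ is $\G_t:=\F_{T(t)}$.

We identify two strategies if they have the same $T$, a.s.\ under both types. Replacing $k_t$ by $\limsup_n n\,(T(t)-T(t-1/n))$, we may therefore take $k_t$ to be $\G_t$-measurable. A strategy need not be Markovian, and it may split time between the arms or return to an arm it has left.\footnote{Cohen and Solan (2009) describe strategies infinitesimally and do not fix the admissible class. The definition above is the one in their published version. Remark \ref{differential} discusses the infinitesimal description.}

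The DM's accumulated payoff is $Y(t):=X(T(t))+sS(t)$. Given a discount rate $r>0$, the expected payoff of $\kappa$ is
\[
V_\kappa(p):=p\,E_1\Big[\int_0^\infty re^{-rt}\,dY(t)\Big]+(1-p)\,E_2\Big[\int_0^\infty re^{-rt}\,dY(t)\Big],
\]
and the optimal payoff is $U(p):=\sup_\kappa V_\kappa(p)$.

Let $\sigma Z(u):=X(u)-\mu_1u-\sum_{v\le u}\Delta X(v)$, the Brownian part of $X$ under $P_1$, and define
\begin{equation}\label{L}
L(u):=e^{-\delta Z(u)-\delta^2u/2+\lambda u}\prod_{v\le u}\rho(\Delta X(v)),\qquad \Lambda(t):=L(T(t)).
\end{equation}
Both processes start at $1$ and are c\`adl\`ag. Since $\rho\le1$, \emph{neither has upward jumps}. Lemma \ref{lr} shows that $\Lambda(t)$ is the likelihood ratio of Low to High at time $t$. By Bayes' rule, the posterior probability of High is then
\[
p_t=\frac{p}{p+(1-p)\Lambda(t)}.
\]

For $w\in(0,1]$, let $\kappa^w$ be the strategy that uses only the risky arm until the stopping time $\inf\{u:L(u)\ge1/w\}$, and only the safe arm from then on. Let $\kappa^0$ be the strategy that always uses the risky arm.

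These are the \emph{cut-off strategies}. Indeed, for $p,p'\in(0,1)$ we have $p_t\le p'$ if and only if $\Lambda(t)\ge\frac{p}{1-p}\cdot\frac{1-p'}{p'}$, and the posterior does not move while the safe arm is used. Hence the strategy with cut-off point $p'$, which plays risky when $p_t>p'$ and safe when $p_t\le p'$, is $\kappa^{w(p,p')}$, where
\begin{equation}\label{w}
w(p,p'):=\min\Big\{1,\ \frac{1-p}{p}\cdot\frac{p'}{1-p'}\Big\}.
\end{equation}
This remains true for $p=1$, and for $p=0$ with $w(0,p'):=1$.\footnote{Using $p_{t-}$ in place of $p_t$ changes $k_t$ at countably many times only, and so gives the same strategy.}

\subsection{The Optimal Strategy}
Let $\alpha$ be the unique positive root (Lemma \ref{root}) of
\begin{equation}\label{f}
f(\eta):=\int\rho^{\eta}\,d\nu_2+\eta\lambda-\bar\nu_2+\tfrac12\eta(\eta+1)\delta^2-r.
\end{equation}
To each strategy we attach the two numbers
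\[
W_i:=E_i\Big[\int_0^\infty re^{-rt}(1-k_t)\,dt\Big]\in[0,1],\qquad i=1,2.
\]
The DM wants $W_1$ to be small and $W_2$ to be large. The following proposition, in which the prior does not appear, says how far these two aims are compatible.

\begin{prop}\label{frontier}
Under Assumption \ref{ass}:
\begin{enumerate}
\item Every strategy satisfies $W_2^{\alpha+1}\le W_1^{\alpha}$.
\item For each $w\in[0,1]$, a strategy satisfies $(W_1,W_2)=(w^{\alpha+1},w^{\alpha})$ if and only if it is $\kappa^w$.
\end{enumerate}
\end{prop}

From it we deduce the main theorem of Cohen and Solan (2009, Theorem 2.3).

\begin{thm}\label{main}
Suppose that Assumption \ref{ass} holds, and let
\[
p^*:=\frac{\alpha(s-g_2)}{(\alpha+1)(g_1-s)+\alpha(s-g_2)},\qquad
C_\alpha:=\frac{s-g_2-p^*(g_1-g_2)}{(1-p^*)\big(\frac{1-p^*}{p^*}\big)^{\alpha}}.
\]
For every prior $p\in[0,1]$, the strategy with cut-off point $p^*$ is optimal, no other strategy is optimal, and
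\[
U(p)=\begin{cases}
s&\text{if }p\le p^*,\\
pg_1+(1-p)g_2+C_\alpha(1-p)\big(\frac{1-p}{p}\big)^{\alpha}&\text{if }p>p^*.
\end{cases}
\]
\end{thm}

As an illustration, take the model of Keller, Rady and Cripps (2005), in which $\sigma=0$, $\nu_2=0$ and $\alpha=r/\lambda$. A DM who gives up at time $t$ unless a jump has occurred has $W_1=e^{-(r+\lambda)t}$ and $W_2=e^{-rt}$. This is the point $(w^{\alpha+1},w^\alpha)$ with $w=e^{-\lambda t}$.

\subsection{An Incorrect Prior}
Because $(W_1,W_2)$ does not depend on the true prior, we also recover Theorem 2.5 of Cohen and Solan (2009).

\begin{cor}\label{wrong}
Suppose that Assumption \ref{ass} holds and that the true prior is $p$. A DM who starts from the belief $q$ and uses the cut-off point $p'\in(0,1)$ has expected payoff
\[
pg_1+(1-p)g_2-p(g_1-s)\,w^{\alpha+1}+(1-p)(s-g_2)\,w^{\alpha},\qquad w=w(q,p').
\]
\end{cor}

\section{Future directions}
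The proof suggests two questions.
\begin{itemize}
\item The first part of Proposition \ref{frontier} does not use the direction of the jumps of $L$. When some jumps are bad news, $L$ can overshoot a threshold, and the second part breaks down. Does a convexity argument still describe the attainable pairs $(W_1,W_2)$?
\item With $n$ possible types, the payoff is an affine function of $(W_1,\dots,W_n)$. For which families of L\'evy processes can the set of these vectors be found explicitly?
\end{itemize}

\section{Proofs}

\subsection{The Exponent and the Likelihood Ratio}

\begin{lem}\label{root}
The function $f$ has exactly one root in $(0,\infty)$.
\end{lem}

\begin{proof}
Since $0<\rho\le1$ holds $\nu_2$-a.e., $f$ is continuous and convex on $[0,\infty)$, and $f(0)=-r<0$. If $\lambda=\delta=0$, then $\nu_1=\nu_2$ and $\mu_1=\mu_2$, contrary to A1. Hence $f(\eta)\ge\eta\lambda+\frac12\eta^2\delta^2-\bar\nu_2-r\to\infty$, and a root exists. A convex function with $f(0)<0$ cannot have two positive roots.
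\end{proof}

The first part of the next lemma is a case of Girsanov's theorem. We include its proof because one computation gives both parts.

\begin{lem}\label{lr}
For every strategy:
\begin{enumerate}
\item $dP_2=\Lambda(t)\,dP_1$ on $\G_t$, for every $t$.
\item $N(t):=e^{-rT(t)}\Lambda(t)^{\alpha+1}$ is a $(\G_t)$-martingale under $P_1$, with $N(0)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma\ge1$ and let $z$ be purely imaginary. The Gaussian integral and Eq.~\eqref{poisson} give $E_1[L(u)^\gamma e^{zX(u)}]=e^{u\Psi(\gamma,z)}$, where
\begin{equation}\label{Psi}
\Psi(\gamma,z)=z(\mu_1-\gamma\delta\sigma)+\tfrac12\sigma^2z^2+\tfrac12\gamma(\gamma-1)\delta^2+\gamma\lambda+\int(\rho^\gamma e^{zh}-1)\,\nu_1(dh).
\end{equation}
Since $\rho\,d\nu_1=d\nu_2$, we have
\[
\Psi(1,z)=z\mu_2+\tfrac12\sigma^2z^2+\int(e^{zh}-1)\,\nu_2(dh),\qquad
\Psi(\alpha+1,0)=f(\alpha)+r=r.
\]
The first identity says that $E_1[L(u)e^{zX(u)}]=E_2[e^{zX(u)}]$; in particular $E_1[L(u)]=1$. The second says that $E_1[L(u)^{\alpha+1}]=e^{ru}$.

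By Eq.~\eqref{L}, $L(v+u)$ equals $L(v)$ times the value of $L(u)$ on the shifted path $X(v+\cdot)-X(v)$. Under $P_1$ this path is a copy of $X$ that is independent of $\F_v$. It follows that $L(u)$ and $e^{-ru}L(u)^{\alpha+1}$ are $P_1$-martingales. Optional sampling of the latter at the times $T(t)\le t$ proves (2).

It also follows that the increments of $X$ over any partition of $[0,u]$ have the same joint characteristic function under $L(u)\,dP_1$ as under $P_2$. These two measures therefore agree on $\sigma(X(v):v\le u)$. For $u>t$, this $\sigma$-algebra contains $\G_t$ up to sets that are null under both types. Optional sampling gives $E_1[L(u)\mid\G_t]=\Lambda(t)$, which proves (1).
\end{proof}

\subsection{The Payoff of a Strategy}

\begin{lem}\label{payoff}
For every strategy,
\[
V_\kappa(p)=pg_1+(1-p)g_2-p(g_1-s)\,W_1+(1-p)(s-g_2)\,W_2 .
\]
\end{lem}

\begin{proof}
Fix a type $i$. Optional sampling of the martingale $D(u):=X(u)-g_iu$ gives $E_i[D(T(t))]=0$ and $E_i|D(T(t))|\le E_i|D(\lceil t\rceil)|\le(t+1)E_i|D(1)|$. Hence
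\[
E_i[Y(t)]=g_it+(s-g_i)E_i[S(t)],
\]
and $E_i|Y(t)|$ grows at most linearly. So does $|Y(t)|$, a.s., because $X(u)/u\to g_i$. Integration by parts and Fubini's theorem now yield
\[
E_i\Big[\int_0^\infty re^{-rt}\,dY(t)\Big]=\int_0^\infty r^2e^{-rt}E_i[Y(t)]\,dt=g_i+(s-g_i)W_i ,
\]
since $\int_0^\infty r^2e^{-rt}S(t)\,dt=\int_0^\infty re^{-rt}(1-k_t)\,dt$. Average over the two types.
\end{proof}

\subsection{Proof of Proposition \ref{frontier}}
Fix a strategy, and consider the following measure on pairs (path, time):
\[
m(d\omega,dt):=re^{-rt}(1-k_t(\omega))\,dt\,P_1(d\omega).
\]

\textbf{The inequality.} We claim that
\begin{equation}\label{moments}
\int 1\,dm=W_1,\qquad \int\Lambda\,dm=W_2,\qquad \int\Lambda^{\alpha+1}\,dm\le1 .
\end{equation}
The first relation is the definition of $W_1$. The second holds because $E_1[\Lambda(t)(1-k_t)]=E_2[1-k_t]$ by Lemma \ref{lr}(1).

For the third, put $A(t):=1-e^{-rS(t)}\in[0,1]$. Its density $A'(t)=re^{-rS(t)}(1-k_t)$ is nonnegative and $\G_t$-measurable. As $t=T(t)+S(t)$,
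\[
re^{-rt}(1-k_t)\Lambda(t)^{\alpha+1}=N(t)A'(t).
\]
By Lemma \ref{lr}(2), for every $n$,
\[
\int_0^nE_1[N(t)A'(t)]\,dt=\int_0^nE_1[N(n)A'(t)]\,dt=E_1[N(n)A(n)]\le E_1[N(n)]=1 .
\]
Letting $n\to\infty$ proves \eqref{moments}. H\"older's inequality now gives part (1):
\begin{equation}\label{holder}
W_2=\int\Lambda\,dm\le\Big(\int\Lambda^{\alpha+1}dm\Big)^{\frac1{\alpha+1}}\Big(\int1\,dm\Big)^{\frac{\alpha}{\alpha+1}}\le W_1^{\frac{\alpha}{\alpha+1}} .
\end{equation}

\textbf{The case of equality.} It is enough to identify a strategy $P_1$-a.s., since $T(t)$ is $\F_t$-measurable and $P_2\ll P_1$ on $\F_t$ (Lemma \ref{lr}(1) for $\kappa^0$). The case $w=0$ is then immediate from the definition of $W_i$. Let $w\in(0,1]$, and set
\[
\tau:=\inf\{t:\Lambda(t)\ge1/w\}.
\]
Because $\Lambda$ starts at $1\le1/w$ and has no upward jumps, $\Lambda(\tau)=1/w$ on $\{\tau<\infty\}$.

Suppose first only that, $P_1$-a.s., $k_t=1$ for a.e.\ $t<\tau$. Then $N(t\wedge\tau)=e^{-r(t\wedge\tau)}\Lambda(t\wedge\tau)^{\alpha+1}$ has mean $1$ and is bounded by $w^{-\alpha-1}$. As $t\to\infty$ it tends to $w^{-\alpha-1}e^{-r\tau}$, where $e^{-\infty}=0$. Hence $E_1[e^{-r\tau}]=w^{\alpha+1}$, and so
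\begin{equation}\label{wait}
W_1=E_1\Big[\int_\tau^\infty re^{-rt}(1-k_t)\,dt\Big]=w^{\alpha+1}-E_1\Big[\int_\tau^\infty re^{-rt}k_t\,dt\Big].
\end{equation}

For the strategy $\kappa^w$, Eq.~\eqref{wait} applies and its last term vanishes, so $W_1=w^{\alpha+1}$. Moreover $\Lambda=1/w$ whenever the safe arm is used, so \eqref{moments} gives $W_2=W_1/w=w^\alpha$.

Conversely, suppose that $(W_1,W_2)=(w^{\alpha+1},w^\alpha)$. Then equality holds in H\"older's inequality in \eqref{holder}. Hence $\Lambda$ is $m$-a.e.\ constant, and the constant is $W_2/W_1=1/w$. Since $\Lambda(t)<1/w$ for $t<\tau$, it follows that $P_1$-a.s.\ $k_t=1$ for a.e.\ $t<\tau$. Thus Eq.~\eqref{wait} applies, and it forces $k_t=0$ for a.e.\ $t>\tau$. So $T(t)=t\wedge\tau$ and $\Lambda=L$ up to time $\tau$, which means that the strategy is $\kappa^w$. \qed

\subsection{The Optimal Strategy and the Value}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
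Put $a:=p(g_1-s)$ and $b:=(1-p)(s-g_2)$. By A1 these numbers are nonnegative and not both zero. Let $\varphi(w):=bw^\alpha-aw^{\alpha+1}$. Since $\varphi'(w)=w^{\alpha-1}(\alpha b-(\alpha+1)aw)$, the function $\varphi$ has a unique maximizer in $[0,1]$, namely
\[
w^*=\min\Big\{1,\frac{\alpha b}{(\alpha+1)a}\Big\}=w(p,p^*).
\]
Here $w^*=1$ if $a=0$, and the second equality uses $\frac{p^*}{1-p^*}=\frac{\alpha(s-g_2)}{(\alpha+1)(g_1-s)}$. Thus $\kappa^{w^*}$ is the strategy with cut-off point $p^*$.

Given any strategy $\kappa$, write $W_1=w^{\alpha+1}$ with $w\in[0,1]$. By Proposition \ref{frontier}(1) we have $W_2\le w^\alpha$, so Lemma \ref{payoff} gives
\[
V_\kappa(p)-pg_1-(1-p)g_2=bW_2-aW_1\le\varphi(w)\le\varphi(w^*).
\]
Equality holds throughout if and only if $w=w^*$ and $W_2=w^\alpha$. (If $b=0$ then $w^*=0$, and the second condition follows from the first.) By Proposition \ref{frontier}(2), this happens if and only if $\kappa=\kappa^{w^*}$. Hence $\kappa^{w^*}$ is the unique optimal strategy, and $U(p)=pg_1+(1-p)g_2+\varphi(w^*)$.

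If $p\le p^*$, then $w^*=1$ and $U(p)=s$. If $p>p^*$, then $aw^*=\alpha b/(\alpha+1)$, so that
\[
\varphi(w^*)=\frac{b\,(w^*)^\alpha}{\alpha+1}
=\frac{s-g_2}{\alpha+1}\Big(\frac{p^*}{1-p^*}\Big)^{\alpha}(1-p)\Big(\frac{1-p}{p}\Big)^{\alpha}.
\]
This equals $C_\alpha(1-p)\big(\frac{1-p}{p}\big)^\alpha$, because
\[
s-g_2-p^*(g_1-g_2)=(1-p^*)(s-g_2)-p^*(g_1-s)=\frac{(1-p^*)(s-g_2)}{\alpha+1}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{wrong}}]
By Eq.~\eqref{w} the DM plays $\kappa^w$ with $w=w(q,p')$. Substitute $(W_1,W_2)=(w^{\alpha+1},w^\alpha)$ in Lemma \ref{payoff}.
\end{proof}

\subsection{Variants of the Model}
The proofs are now complete. The following two remarks, which were not used above, indicate the changes needed in two neighboring formulations. Only the three lemmas are affected.

\begin{rem}\textbf{Infinite L\'evy measures.}
Cohen and Solan (2013) allow infinite measures $\nu_2\le\nu_1$ with $\lambda:=\int(1-\rho)\,d\nu_1<\infty$. In that case let $\sigma Z$ be the Brownian part of $X$ under $P_1$, define $\delta$ by $\sigma\delta=g_1-g_2-\int h(1-\rho)\,d\nu_1$, and write \eqref{f} in the form
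\[
f(\eta)=\int\big[\rho^{\eta+1}-1+(\eta+1)(1-\rho)\big]\,d\nu_1+\tfrac12\eta(\eta+1)\delta^2-r .
\]
The integrand lies between $0$ and $(\eta+1)(1-\rho)$. It is convex in $\eta$, vanishes at $\eta=0$, and tends to infinity where $\rho<1$. This gives Lemma \ref{root}. The product in \eqref{L} is c\`adl\`ag and nonincreasing, since $\sum_{v\le u}(1-\rho(\Delta X(v)))$ has mean $\lambda u$. Eq.~\eqref{Psi} holds with $g_1$ in place of $\mu_1$ and with $-zh$ added to the integrand. As before, $\Psi(1,\cdot)$ is the exponent of the Low type and $\Psi(\alpha+1,0)=r$, which gives Lemma \ref{lr}. Lemma \ref{payoff} is unchanged. In particular, finite first moments suffice, whereas Cohen and Solan (2013) assume finite second moments.
\end{rem}

\begin{rem}\label{differential}\textbf{The infinitesimal description.}
One may instead let $k$ be a predictable functional of the payoff path $Y$, and require that under type $i$ the process $Y$ have drift $(1-k_t)s+k_t\mu_i$, Brownian part $\sqrt{k_t}\,\sigma\,dZ$, and jump intensity $k_t\nu_i$. Suppose that the play is well defined, in the sense that these requirements determine a unique law $P_i$ of $Y$. Let $(\G_t)$ be the filtration of $Y$, let $\sigma B$ be the continuous martingale part of $Y$ under $P_1$, and set
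\[
\Lambda(t):=e^{-\delta B(t)+(\lambda-\delta^2/2)T(t)}\prod_{v\le t}\rho(\Delta Y(v)).
\]
By It\^o's formula and $f(\alpha)=0$, both $\Lambda$ and $N$ are local martingales under $P_1$. They are martingales because $\rho\le1$ and $\langle B\rangle_t\le t$. Girsanov's theorem and the uniqueness of $P_2$ identify $\Lambda$ as the likelihood ratio, so Lemma \ref{lr} holds. Lemma \ref{payoff} holds because $Y-g_iT-sS$ is a $P_i$-martingale whose $L^1$-norm grows at most linearly.
\end{rem}

\end{document}
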